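\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sg}{sg}

\title{\bf The Exact Lee Bounds under Symmetry:\\ Identification without Tail Smoothness and Optimal Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee's (2009) bounds are the usual way to report a treatment effect when outcomes are selectively missing. Okamoto (2024) proposed to narrow them by assuming that the always-takers' treated outcome is symmetric, and obtained quantile bounds that are attainable under a tail smoothness condition. This article derives the exact identified set, under symmetry and under mean-median coincidence, with no tail, continuity or conditional independence condition. The tail condition turns out to be necessary for the quantile bounds to be attained under symmetry, and the admissible treated means can form any compact set. We then construct a confidence set that covers the identified set under symmetry in finite samples, for every distribution of a bounded outcome. It converges at the root-$n$ rate for every bounded piecewise monotone density and almost every trimming share. Uniformly over densities of smoothness $s$, under a slope condition, it converges at the rate $(n\log n)^{-s/(2s+1)}$ without knowledge of $s$. No procedure has a faster uniform rate.
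\end{abstract}

\section{Introduction}
Randomisation does not identify a causal effect when the treatment also determines whose outcome is observed. The bounds of \citet{Lee} handle this by trimming the observed outcomes, and they need no excluded instrument. \citet{Oka} modified them in two ways: selection may violate monotonicity for a bounded fraction of individuals, and the treated outcome of the always-takers is assumed to be symmetric. The main result, Theorem 2 of that paper,\footnote{We refer throughout to the arXiv version dated March 2024.} places the always-takers' treated mean in
\[
[\,y_{q/2},\ y_{1-q/2}\,],
\]
where $y_u$ is the $u$-quantile of the observed treated outcomes and $q$ is the smallest fraction of them that can belong to always-takers. The two endpoints are shown to be attainable under a tail smoothness condition on the observed density.

This leaves two questions. The first is what the data and the assumptions identify. The theorem does not give the sharp bounds when tail smoothness fails, and it does not say whether points between the endpoints are attainable when it holds. It also assumes that violations of monotonicity are independent of the potential outcomes.

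The second question is statistical. Quantiles can be estimated at the root-$n$ rate, which is much of their appeal. One would like to know whether sharp bounds can be estimated equally well, and whether inference on them can be valid without smoothness assumptions.

This article answers both. Theorem \ref{thm:main} gives the identified set under symmetry for every observed distribution, with or without the independence assumption. It shows that tail smoothness is necessary as well as sufficient for the quantile bounds to be attained, and that the admissible means can form any compact set. Theorem \ref{thm:mm} gives the identified set when symmetry is weakened to equality of mean and median.

For inference, we construct one confidence set that covers the whole identified set under symmetry at every sample size. Theorem \ref{thm:rootn} shows that it converges at the root-$n$ rate for every bounded density with finitely many modes and almost every trimming share. This rate cannot be made uniform, however smooth the density. Theorem \ref{thm:minimax} finds the optimal uniform rate, including its logarithmic factor, and shows that our confidence set attains it for all degrees of smoothness at once.

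After a review of related work, Section \ref{sec:model} sets out the model. Section \ref{sec:id} treats identification and Section \ref{sec:inf} treats inference. Section \ref{sec:ex} gives two examples, and Section \ref{sec:con} concludes. Proofs are in the Appendix.

\subsection*{Related Literature}
Trimming bounds go back to \citet{HM}. \citet{ZR} and \citet{Imai} treated always-takers without monotonicity. More recently, \citet{SKK} obtained sharp bounds and efficient estimators with covariates and a cap on violations of monotonicity, and \citet{KOO} allowed outcomes in a metric space. These bounds do not use symmetry. Our Lemma \ref{lem:red} is a version of the reduction that is standard in this literature.

The closest work on symmetry, apart from \citet{Oka}, is \citet{AJ}. They showed that the largest symmetric component of a density is the minimum of the density and its reflection, and they estimated its weight by plugging in a kernel estimator. Part (a) of Theorem \ref{thm:main} is a short consequence of that observation and Lemma \ref{lem:red}. Our object is the set of all centres at which the weight reaches a given level, and its statistical theory takes most of the work below. \citet{MWZ} used symmetry to narrow bounds on a mean when selection probabilities have a bounded ratio. The quantile bounds themselves are related to the maximal bias of the median in \citet{Huber}.

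Our confidence set rests on a lower confidence bound for a total variation distance. One-sided inference of this kind originates with \citet{Donoho}. For total variation, see \citet{MNM}, \citet{HB}, \citet{Inouzhe}, and the tolerant tests of \citet{KMWB} and \citet{SWM}. Our basic bound uses the Vapnik--Chervonenkis (VC) method of \citet{DL01}. As in \citet{JLS}, validity comes from a dual inequality that does not depend on the quality of a first stage.

The rate $(n\log n)^{-s/(2s+1)}$ is that of estimating an $L^1$ norm in Gaussian white noise \citep{LNS,HJM}; see \citet{JHW} for discrete distributions. From these papers we take three ideas: treating large and small signals separately, estimating a trigonometric approximation without bias, and proving lower bounds by matching moments. In our problem the target is a level set, and coverage must also hold for distributions with no smoothness.

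\section{Selection under Stochastic Monotonicity}\label{sec:model}
\subsection{Model and Assumptions}
An individual has potential outcomes $(Y_1^*,Y_0^*)$, potential selection indicators $(S_1,S_0)$ and a binary treatment $D$. We observe independent copies of $(Y,S,D)$, where
\[
S=DS_1+(1-D)S_0,\qquad Y=S\{DY_1^*+(1-D)Y_0^*\}.
\]
The always-takers are those with $S_0=S_1=1$. The target is $\tau=\E[Y_1^*-Y_0^*\mid S_0=S_1=1]$.

\begin{assumption}[Random Assignment]\label{as:ra}
$D$ is independent of $(Y_1^*,Y_0^*,S_1,S_0)$, and $0<\Pb[D=1]<1$.
\end{assumption}
\begin{assumption}[Stochastic Monotonicity]\label{as:sm}
$\Pb[S_1=1\mid S_0=1]\ge\vartheta_L$ for a known $\vartheta_L\in(0,1]$.
\end{assumption}
\begin{assumption}[Independent Violations; Optional]\label{as:ci}
Given $S_0=1$, $(Y_1^*,Y_0^*)$ is independent of $S_1$.
\end{assumption}

\citet{Oka} imposes all three, and $\vartheta_L=1$ gives the model of \citet{Lee}. All our theorems hold both with and without Assumption \ref{as:ci}.

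The data identify the sub-probability measures $\mu_d(B)=\Pb[Y\in B,S=1\mid D=d]$ and their masses $\alpha_d=\mu_d(\R)$. We assume that $\alpha_0>0$ and that both measures have a finite first moment. Put $Q_d(u)=\inf\{y:\mu_d(-\infty,y]\ge u\}$ for $0<u<\alpha_d$. When $\mu_1$ has a density, we call it $f$. The share of always-takers is at least
\[
p=\max\{\vartheta_L\alpha_0,\ \alpha_0+\alpha_1-1\}.
\]
The model is refuted if $p>\alpha_1$, so we take $p\le\alpha_1$. The fraction $q$ of the Introduction is $p/\alpha_1$, which is $\vartheta q_0$ in the notation of \citet{Oka}.

\subsection{Admissible Outcome Distributions}
Let $G_d$ be the law of $Y_d^*$ among always-takers. Inequalities between measures are setwise.

\begin{lemma}\label{lem:red}
A pair $(G_1,G_0)$ is compatible with the data and Assumptions \ref{as:ra}--\ref{as:sm} if and only if $pG_1\le\mu_1$ and $pG_0\le\mu_0$. Under Assumption \ref{as:ci} as well, the second condition becomes $G_0=\mu_0/\alpha_0$.
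\end{lemma}

The two arms can therefore be treated separately. Set $w=\alpha_0$ if Assumption \ref{as:ci} is imposed and $w=p$ if it is not. In both cases the condition on the control arm is $wG_0\le\mu_0$, and the admissible means of $G_0$ fill the interval
\[
H=[\eta^-,\eta^+]=\left[\frac1w\int_0^wQ_0(u)\,du,\ \frac1w\int_{\alpha_0-w}^{\alpha_0}Q_0(u)\,du\right].
\]
It is a single point under Assumption \ref{as:ci}. The same formula with $(Q_1,\alpha_1,p)$ in place of $(Q_0,\alpha_0,w)$ gives the range of the treated mean without shape restrictions, which we call the \emph{trimming interval}.

\section{Exact Bounds under Symmetry}\label{sec:id}
\subsection{Motivation and Idea}
\begin{assumption}[Symmetry]\label{as:sym}
$G_1$ is symmetric about some point.
\end{assumption}

If $G_1$ has centre $m$, then $\mu_1$ must have mass at least $p/2$ on each side of $m$. Hence $m\in[m_L,m_U]$, where
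\[
m_L=\inf\{y:\mu_1(-\infty,y]\ge p/2\},\qquad m_U=\sup\{y:\mu_1[y,\infty)\ge p/2\}.
\]
These are Okamoto's bounds on the treated mean, with the upper quantile taken as the largest one if it is not unique.

This argument compares only two half-lines. Symmetry also requires that any mass of always-takers at $m+z$ be matched at $m-z$. Let $R_m\mu_1$ be the image of $\mu_1$ under $y\mapsto2m-y$, and let $\wedge$ denote the minimum of two measures. The mass that can be matched is
\[
A(m)=(\mu_1\wedge R_m\mu_1)(\R),
\]
which equals $2\int_0^\infty\min\{f(m+z),f(m-z)\}\,dz$ when there is a density. The natural candidate for the set of admissible centres is thus
\[
M=\{m\in\R:A(m)\ge p\}.
\]

\subsection{Partial Identification}
For two sets we write $M-H=\{m-\eta:m\in M,\ \eta\in H\}$.

\begin{theorem}\label{thm:main}
Impose Assumptions \ref{as:ra}, \ref{as:sm} and \ref{as:sym}, with or without Assumption \ref{as:ci}.
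\begin{enumerate}
\item[(a)] The identified set for the always-takers' treated mean is $M$, and that for $\tau$ is
\[
\Theta=M-H.
\]
In particular, the assumptions are refuted if and only if $M$ is empty.
\item[(b)] The set $M$ is compact. It lies in both $[m_L,m_U]$ and the trimming interval. If $\mu_1$ has a density, then
\begin{equation}\label{eq:tail}
\begin{aligned}
m_L\in M&\iff f(m_L-z)\le f(m_L+z)\ \text{ for almost all }z>0,\\
m_U\in M&\iff f(m_U+z)\le f(m_U-z)\ \text{ for almost all }z>0.
\end{aligned}
\end{equation}
\item[(c)] Fix the selection probabilities, with $p<\alpha_1$. For every nonempty compact $\mathcal K\subset\R$, there is a bounded, compactly supported density $f$ of mass $\alpha_1$ for which $M=\mathcal K$.
\end{enumerate}
\end{theorem}

The two conditions in \eqref{eq:tail} are Okamoto's tail smoothness assumption. Since $M$ is closed, the corresponding bound can be strictly improved whenever one of them fails.

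Part (c) shows that no description by two endpoints is possible in general. The treated mean may be point identified although $p<\alpha_1$, or it may be confined to a disconnected set. If $f$ is log-concave, however, then $\min\{f(y),f(2m-y)\}$ is log-concave in $(y,m)$. Marginals of log-concave functions are log-concave \citep{Prekopa}, so $M$ is then an interval.

\begin{remark}
Suppose that Assumption \ref{as:ci} is dropped and $G_0$ is also assumed symmetric. By Lemma \ref{lem:red}, the identified set is then $M-M_0$, where $M_0$ is defined as $M$ with $\mu_0$ in place of $\mu_1$.
\end{remark}

\subsection{Mean-Median Coincidence}
\citet{Oka} observed that the quantile bounds stay valid under a weaker restriction.

\begin{assumption}[Mean-Median Coincidence]\label{as:mm}
The mean of $G_1$ is a median of $G_1$.
\end{assumption}

The exact set is again explicit. Define $\mathcal I(t)=\int_t^{t+p/2}Q_1(u)\,du$ and
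\[
v(m)=\max\{\mu_1(-\infty,m),\,p/2\},\qquad v'(m)=\min\{\mu_1(-\infty,m],\,\alpha_1-p/2\}.
\]

\begin{theorem}\label{thm:mm}
Impose Assumptions \ref{as:ra}, \ref{as:sm} and \ref{as:mm}, with or without Assumption \ref{as:ci}. The identified set for $\tau$ is $M^{\mathrm{mm}}-H$, where $M^{\mathrm{mm}}$ consists of the $m\in[m_L,m_U]$ such that
\[
\mathcal I(0)+\mathcal I(v(m))\ \le\ pm\ \le\ \mathcal I(v'(m)-p/2)+\mathcal I(\alpha_1-p/2).
\]
\end{theorem}

If $\mu_1$ has no atoms, both $v(m)$ and $v'(m)$ equal $\mu_1(-\infty,m]$ on $[m_L,m_U]$. The set $M^{\mathrm{mm}}$ contains $M$, and it lies in both $[m_L,m_U]$ and the trimming interval.

\section{Estimation and Inference}\label{sec:inf}
We now study $\Theta=M-H$. In this section outcomes lie in $[0,1]$. We condition on the assignments and, to ease notation, take $n\ge2$ individuals in each arm. Hats on $\mu_d,\alpha_d,p,w$ denote sample analogues, $1-\gamma$ is the confidence level, and $d_H$ is the Hausdorff distance.

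\subsection{A Finite-Sample Confidence Set}
For $B\subset(0,\infty)$ let $\nu_m(B)=\mu_1(m+B)-\mu_1(m-B)$. The mass that cannot be matched is the total variation of this signed measure:
\[
\Delta(m):=\alpha_1-A(m)=|\nu_m|(0,\infty).
\]
Since $M=\{m:\Delta(m)\le\alpha_1-p\}$, we need a lower confidence bound for $\Delta$. The sample analogue of $\Delta$ is of no use, because continuous data contain almost no exactly matched pairs. We work instead with
\[
\Delta_K(m)=\sup\Big\{\sum_{j=1}^K|\nu_m(I_j)|:\ I_1,\dots,I_K\subset(0,\infty)\text{ disjoint intervals}\Big\},
\]
which increases to $\Delta(m)$ as $K\to\infty$. Its sample analogue is $\hat\Delta_K$.

Let $\hat U$ be the empirical measure of $n$ independent uniform variables on $[0,1]$. Let $W_K$ be the supremum of $\sum_{j\le2K}\big|\hat U(I_j)-|I_j|\big|$ over $2K$ disjoint intervals in $[0,1]$, and let $c_K$ be its $(1-2^{-K}\gamma/3)$-quantile. These critical values can be simulated. Our basic bound is
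\[
\underline\Delta_0(m)=\sup_{K\ge1}\{\hat\Delta_K(m)-c_K\}.
\]

To reach the exact uniform rate we supplement it. For $s,L>0$, let $\mathcal F(s,L)$ be the set of sub-probability densities on $\R$ that vanish outside $[0,1]$ and satisfy
\[
\|\nabla_t^\ell f\|_1\le Lt^s\quad\text{for all }t>0,\qquad \ell=\lfloor s\rfloor+1,
\]
where $\nabla_t f=f(\cdot+t)-f$. These are the $L^1$ Nikolskii classes. For suitable $L$ they contain the $s$-H\"older densities and, when $s=1$, those of bounded variation. Put
\[
\rho_n(s)=(n\log n)^{-s/(2s+1)}.
\]

\begin{lemma}\label{lem:ref}
For each integer $r\ge1$ there is an $n_r\ge r$, depending only on $(r,\gamma)$, with the following property. For $n\ge n_r$ there is a randomised statistic $\underline\Delta_r(\cdot)$ such that, for every $\mu_1$ on $[0,1]$, both statements below hold with probability at least $1-2^{-r}\gamma/3$.
\begin{enumerate}
\item[(a)] $\underline\Delta_r\le\Delta$ on $[0,1]$.
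\item[(b)] If $\mu_1$ has a density in $\mathcal F(s,L)$ with $s<r$, then $\Delta-\underline\Delta_r\le C\rho_n(s)$ on $[0,1]$, where $C$ depends only on $(r,s,L,\gamma)$.
\end{enumerate}
\end{lemma}

The construction uses the inequality $\int\phi\,d\nu_m\le\Delta(m)$, which holds whenever $|\phi|\le1$. The best $\phi$ is the sign of the density of $\nu_m$. Where this sign is too faint to be learned, we use a random $\phi$ that may be large but whose \emph{expectation} lies in $[-1,1]$ for every $\mu_1$.

Let $\underline\Delta$ be the maximum of $\underline\Delta_0$ and the $\underline\Delta_r$ with $n_r\le n$. With $\epsilon=\sqrt{2\log(12/\gamma)/n}$, define
\[
\hat M=\{m\in[0,1]:\underline\Delta(m)\le\hat\alpha_1-\hat p+3\epsilon\}.
\]
For the control arm, note that
\[
\eta^-=1-\int_0^1\min\Big\{1,\frac{\mu_0[0,y]}{w}\Big\}dy,\qquad
\eta^+=\int_0^1\min\Big\{1,\frac{\mu_0(y,1]}{w}\Big\}dy.
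\]
Form $\hat H$ by replacing $\mu_0(\cdot)$ with $\hat\mu_0(\cdot)+\epsilon$ and $w$ with $\hat w-2\epsilon$. If $\hat w\le2\epsilon$, put $\hat H=[0,1]$. The confidence set is
\[
\hat\Theta=\hat M-\hat H.
\]

\subsection{When the Root-$n$ Rate Holds}
Call $f$ piecewise monotone if $\R$ can be split into finitely many intervals on each of which $f$ is monotone. Unimodal densities are an example, and jumps and flat stretches are allowed.

\begin{theorem}\label{thm:rootn}
\begin{enumerate}
\item[(a)] For every $n$ and every distribution of the data, $\Pb[\Theta\subseteq\hat\Theta]\ge1-\gamma$.
\item[(b)] Let $f$ be bounded and piecewise monotone. There is a Lebesgue-null set $\mathcal N_f$ such that, if $p\notin\mathcal N_f$ and $M\ne\emptyset$, then
\[
\Pb\big[d_H(\hat\Theta,\Theta)\le Cn^{-1/2}\big]\ge1-\gamma\quad\text{for all }n,
\]
for some $C$ depending on $(f,p,\gamma)$.
\end{enumerate}
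Both statements also hold if $\underline\Delta_0$ alone is used in place of $\underline\Delta$.
\end{theorem}

Part (b) needs no tail condition and no continuity of $f$, and it applies when $M$ has several components.

\begin{remark}
Nothing is lost in rate relative to the quantile bounds. If $\mu_1$ has a density and $m<m_L$, then $\Delta_1(m)\ge\alpha_1-p+2\mu_1(m,m_L]$, and similarly above $m_U$. Suppose that $f$ is bounded away from zero near $m_L$ and $m_U$. Inequality \eqref{eq:oracle} in the Appendix then places $\hat M$ within $Cn^{-1/2}$ of $[m_L,m_U]$ with probability at least $1-\gamma$, for every $p$.
\end{remark}

\subsection{The Optimal Uniform Rate}
Let $\mathcal P(s,L,\kappa)$ consist of the observed distributions for which $f\in\mathcal F(s,L)$, $p\ge\kappa$, $M\ne\emptyset$ and
\begin{equation}\label{eq:slope}
p-A(m)\ge\kappa\dist(m,M)\qquad\text{for all }m\in[0,1]\setminus M.
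\end{equation}
This slope condition is of the type used by \citet{CHT}. It prevents $A$ from staying just below $p$ far from $M$. Coverage does not require it.

\begin{theorem}\label{thm:minimax}
Fix $s,L>0$ and $\vartheta_L\in(0,1]$.
\begin{enumerate}
\item[(a)] For each $\kappa>0$ there is a $C$ such that, for all $n$,
\[
\inf_{\mathcal P(s,L,\kappa)}\Pb\big[d_H(\hat\Theta,\Theta)\le C\rho_n(s)\big]\ge1-\gamma.
\]
\item[(b)] For all sufficiently small $\kappa>0$ there is a $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\hat t}\ \sup_{\mathcal P(s,L,\kappa)}\Pb\big[|\hat t-\min\Theta|>c\rho_n(s)\big]\ge\frac12,
\]
where $\hat t$ ranges over all estimators, including randomised ones. Moreover, suppose that random sets $\mathcal C_n$ satisfy $\Pb[t\in\mathcal C_n]\ge1-\gamma$ for every distribution in $\mathcal P(s,L,\kappa)$ and every $t\in\Theta$. Then
\[
\liminf_{n\to\infty}\ \sup_{\mathcal P(s,L,\kappa)}\Pb\Big[\sup_{t\in\mathcal C_n}\dist(t,\Theta)>c\rho_n(s)\Big]\ge1-\gamma.
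\]
\end{enumerate}
\end{theorem}

The set $\hat\Theta$ does not depend on $(s,L,\kappa)$. Thus neither ignorance of the smoothness nor coverage over all distributions costs anything in rate. By the last statement, the rate does not improve if one asks only to cover the true $\tau$, as in \citet{IM}. The distributions in the lower bound are small perturbations of a symmetric, unimodal, infinitely differentiable density, which itself satisfies tail smoothness.

\section{Numerical Illustration}\label{sec:ex}
\begin{example}[Skewed Outcomes]
Let $\mu_1/\alpha_1$ be standard exponential. Then $A(m)=2\alpha_1(e^{-m}-e^{-2m})$ for $m\ge0$. For $q=p/\alpha_1\le1/2$,
\[
M=\left[-\log\frac{1+\sqrt{1-2q}}2,\ -\log\frac{1-\sqrt{1-2q}}2\right].
\]
At $q=0.48$ the three intervals for the treated mean are as follows.
\begin{center}
\begin{tabular}{ccc}
\hline\hline
Trimming interval & Quantile bounds & Exact set\\
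$[0.29,\,1.73]$ & $[0.27,\,1.43]$ & $[0.51,\,0.92]$\\
\hline
\end{tabular}
\end{center}
The lower quantile bound is weaker than the bound that ignores symmetry. The exact set is about $65\%$ shorter than the quantile interval. It is a single point at $q=1/2$, and symmetry is refuted for $q>1/2$.
\end{example}

\begin{example}[A Normal Mixture]
In the running numerical example of \citet{Oka}, $f(y)$ is proportional to $0.475e^{-y^2}+0.3e^{-(y-2)^2}$, and $m_U\approx1.49$ when $\vartheta_L=0.95$. The derivative of $f$ is positive there, so the second condition in \eqref{eq:tail} fails for small $z$. By Theorem \ref{thm:main}(b), the upper bound reported for that example is not attainable under symmetry.
\end{example}

\section{Conclusion}\label{sec:con}
We have characterised what symmetry and mean-median coincidence identify in Lee's model under stochastic monotonicity. Under symmetry, the exact set admits finite-sample inference. It is root-$n$ estimable for piecewise monotone densities at almost every trimming share, and its optimal uniform rate is $(n\log n)^{-s/(2s+1)}$.

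We have not treated covariates, limit distributions, or inference on $M^{\mathrm{mm}}$. The thresholds $n_r$ in Lemma \ref{lem:ref} are very large, so that lemma serves to settle the rate, and $\underline\Delta_0$ is the bound to use in applications.

\section*{Appendix: Proofs}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We use the following standard results. The first is from \citet{Massart}, the second from \citet[Chapters 3--4]{DL01}, and the third consists of the Whitney and Marchaud inequalities \citep[Chapters 2, 6 and 12]{DVL}.
\begin{enumerate}
\item[(F1)] $\Pb[\sup_u|\hat U[0,u]-u|>t]\le2e^{-2nt^2}$.
\item[(F2)] Over a class of sets of VC dimension $V$, $\E\sup_B|\hat U(B)-|B||\le C\sqrt{V/n}$.
\item[(F3)] Let $\|h\|_1\le2$ and $\|\nabla_t^\ell h\|_1\le Lt^s$ for all $t>0$, with $\ell=\lfloor s\rfloor+1$. Then $h$ is within $CJ^{-s}$, in $L^1(0,2)$, of a piecewise polynomial of degree less than $\ell$ on $J$ equal cells. Also $\|\nabla_th\|_1\le Ct^{\min\{s,1/2\}}$ for $0<t\le1$. Here $C$ depends only on $(s,L)$.
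\end{enumerate}
The triangle inequality gives one more fact.
\begin{enumerate}
\item[(F4)] Replacing $f$ by $\tilde f$ changes $\Delta(m)$ and each $\Delta_K(m)$ by at most $\|f-\tilde f\|_1$. Applied to translates, this shows that $\Delta$ and $\Delta_K$ are Lipschitz, with constant at most the total variation of $f$.
\end{enumerate}

\medskip\noindent\textbf{Proof of Lemma \ref{lem:red}:}
Let $p'$ be the true share of always-takers. Assumptions \ref{as:ra}--\ref{as:sm} and the Fr\'echet inequality give $p'\ge p$, and $p'G_d\le\mu_d$. Under Assumption \ref{as:ci}, $G_0$ is the law of $Y_0^*$ given $S_0=1$, which is $\mu_0/\alpha_0$. This proves necessity.

Conversely, give the strata $(S_0,S_1)=(1,1),(1,0),(0,1),(0,0)$ the probabilities
\[
p,\qquad\alpha_0-p,\qquad\alpha_1-p,\qquad1-\alpha_0-\alpha_1+p,
\]
all of which are nonnegative. In these strata let $(Y_1^*,Y_0^*)$ have the respective laws
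\[
G_1\otimes G_0,\qquad G_1\otimes\frac{\mu_0-pG_0}{\alpha_0-p},\qquad\frac{\mu_1-pG_1}{\alpha_1-p}\otimes G_0,\qquad G_1\otimes G_0,
\]
omitting any stratum of probability zero. Draw $D$ independently. This reproduces $\mu_0$ and $\mu_1$, and $\Pb[S_1=1\mid S_0=1]=p/\alpha_0\ge\vartheta_L$. If $G_0=\mu_0/\alpha_0$, the first two laws coincide, so Assumption \ref{as:ci} holds.\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:main}:}
(a) If $G_1$ is symmetric about $m$ and $pG_1\le\mu_1$, then also $pG_1\le R_m\mu_1$. Hence $A(m)\ge p$. Conversely, if $A(m)\ge p$, then $G_1=(\mu_1\wedge R_m\mu_1)/A(m)$ is symmetric about $m$ and satisfies $pG_1\le\mu_1$. It is therefore integrable, with mean $m$. Lemma \ref{lem:red} completes the proof.

(b) Both inclusions follow from (a) and the discussion in the text. Let $m_j\in M$ converge to $m$, with associated symmetric laws $G^{(j)}\le\mu_1/p$. These laws are tight. Any weak limit point is symmetric about $m$ and is at most $\mu_1/p$, so $M$ is closed. If there is a density, then
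\[
A(m_L)=2\int_0^\infty\min\{f(m_L+z),f(m_L-z)\}\,dz\le2\int_0^\infty f(m_L-z)\,dz=p.
\]
Equality holds exactly under the first condition in \eqref{eq:tail}. The argument for $m_U$ is the mirror image.

(c) Translate so that $\min\mathcal K=0$, and let $b=\max\mathcal K$. The function $d(m)=\dist(m,\mathcal K)$ is $1$-Lipschitz and vanishes at $0$ and $b$. Choose $c>0$ so small that $T=p/(2c)>b$ and $cb<\alpha_1-p$. Define
\[
f_0=c\ \text{ on }[-T,T],\qquad f_0(T+2m)=\frac c2\{1-d'(m)\}\ \text{ for almost all }m\in(0,b),
\]
and $f_0=0$ elsewhere. Then $0\le f_0\le c$ and $\int f_0=p+cb$. Let $A_0$ be the function $A$ for $f_0$.

For $m<0$ we have $A_0(m)\le2c(T+m)_+<p$. For $0\le m\le b$, the value $f_0(m-z)$ is $c$ when $0<z\le T+m$ and zero for larger $z$. Hence
\[
A_0(m)=2\int_m^{T+2m}f_0=2c(T-m)+2c\{m-d(m)\}=p-2c\,d(m).
\]
For $m>b$ we have $A_0(m)\le2\int_m^\infty f_0<2\int_b^\infty f_0=p$. Thus $\{A_0\ge p\}=\mathcal K$.

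It remains to place the mass $\alpha_1-p-cb$. Split it into finitely many blocks, each of mass less than $p/2$. Put $T'=T+2b$, $x_0=0$ and $x_j=10^jT'$ for $j\ge1$. Spread block $j$ uniformly over $[x_j-T',x_j+T']$, and regard $f_0$ as block $0$. Reflection about $m$ can match blocks $i\le j$ only if $|x_i+x_j-2m|\le2T'$. The sums $x_i+x_j$ are distinct multiples of $10T'$, so at most one pair qualifies. If it is $(0,0)$, as it is for all $m\in\mathcal K$, then $A(m)=A_0(m)$. Otherwise $A(m)$ is at most twice the mass of a block with $j\ge1$, and so $A(m)<p$.\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:mm}:}
Let $\mathcal G_m$ be the set of laws $G$ that have $m$ as a median and satisfy $pG\le\mu_1$. It is convex, and it is empty unless $m\in[m_L,m_U]$. Fix such an $m$, and write $v=v(m)$ and $F(y)=\mu_1(-\infty,y]$. Note that $F(m)\ge p/2$ and $v+p/2\le\alpha_1$.

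For $G\in\mathcal G_m$ we have $pG(-\infty,m)\le\min\{p/2,\mu_1(-\infty,m)\}$. Adding $pG[m,y]\le\mu_1[m,y]$ when $y\ge m$, we obtain
\[
pG(-\infty,y]\le\begin{cases}\min\{F(y),\,p/2\},&y<m,\\ \min\{F(y)-v+p/2,\ p\},&y\ge m.\end{cases}
\]
Let $U$ be uniform on $(0,p/2)\cup(v,v+p/2)$. Then $Q_1(U)\le m$ on the first interval and $Q_1(U)\ge m$ on the second. The law of $Q_1(U)$ therefore belongs to $\mathcal G_m$, and it attains the displayed bound at every $y$. So the smallest mean in $\mathcal G_m$ is $\{\mathcal I(0)+\mathcal I(v)\}/p$.

By reflection, the largest mean is $\{\mathcal I(v'(m)-p/2)+\mathcal I(\alpha_1-p/2)\}/p$. By convexity, $\mathcal G_m$ contains a law with mean $m$ exactly when $m$ lies between these two values. Now apply Lemma \ref{lem:red}.\hfill$\square$

\medskip\noindent\textbf{Proof of Lemma \ref{lem:ref}:}
Until Step 5, constants depend only on $r$. Statements are made for $n$ above thresholds that depend only on $(r,\gamma)$, and $n_r$ is the largest of these thresholds and $r$.

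\emph{Step 1: Set-up.} Add to each observed treated outcome an independent uniform variable on $[-1/n,1/n]$, and call the result $\tilde Y$. The resulting measure $\tilde\mu$ has a density $\tilde f$ of total variation at most $n$. Let $\tilde\Delta$ be the function $\Delta$ for $\tilde\mu$. Convolution with a symmetric law commutes with $R_m$ and contracts total variation distance. With (F4), this gives
\begin{equation}\label{eq:jit}
\tilde\Delta\le\Delta,\qquad|\tilde\Delta(m)-\tilde\Delta(m')|\le n|m-m'|.
\end{equation}

Fix $m\in\{0,n^{-2},2n^{-2},\dots,1\}$ and an integer $J\in[n^{1/(2r+1)},\,n/\log^2n]$. For a treated individual put $Z=|\tilde Y-m|$ and $V=S\sgn(\tilde Y-m)$, with $Z=0$ if $S=0$. Let $g(z)=\tilde f(m+z)-\tilde f(m-z)$. Then
\[
\nu(I):=\E[V\one\{Z\in I\}]=\int_Ig,\qquad\tilde\Delta(m)=\int_0^2|g|.
\]
Split $(0,2]$ into equal cells $E_1,\dots,E_J$. Let $\Pi(z,z')$ be the kernel of the $L^2$ projection onto functions that are polynomials of degree less than $r$ on each cell. It vanishes unless $z$ and $z'$ share a cell, and the Legendre expansion gives $|\Pi|\le r^2J$. The projection of $g$ is $g_J(z)=\E[V\Pi(z,Z)]$. Divide the treated sample into three parts of size $n'=\lfloor n/3\rfloor$.

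\emph{Step 2: A partition from the first part.} Let $\hat\nu$, $\hat g$ and $\hat P_j$ be the first-part sample analogues of $\nu$, $g_J$ and $P_j=\Pb[Z\in E_j]$. Put
\[
b_j=2\hat P_j+1/J,\qquad t_j=\sqrt{b_j/n}\,\log n,
\]
so that $\sum_jb_j\le3$. With probability at least $1-n^{-2}$, the first-part empirical mass of every interval $B\subset\R$ is within
$C\{\sqrt{\tilde\mu(B)\log n/n}+\log n/n\}$ of $\tilde\mu(B)$. To see this, pass to the uniform scale, apply Bernstein's inequality to the intervals with endpoints in $n^{-1}\mathbb Z$, and sandwich the others. Since $1/J\ge\log^2n/n$, on this event we have, for all $m,J,j$,
\begin{equation}\label{eq:pilot}
P_j\le b_j,\qquad\sup_{I\subset E_j}|\hat\nu(I)-\nu(I)|\le t_j,\qquad\sup_{E_j}|\hat g-g_J|\le3r^3Jt_j,
\end{equation}
where $I$ ranges over intervals. The third bound follows from the second by integration by parts, because $\Pi(z,\cdot)$ has variation at most $2r^3J$ on a cell. From now on we condition on a first part that satisfies \eqref{eq:pilot}.

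Cut each cell into $\lceil\log^2n\rceil$ equal intervals, and cut again wherever $\hat g$ changes sign. This gives at most $\lceil\log^2n\rceil+r$ \emph{pieces} $I$ per cell. If a function $h$ does not change sign on $I$, then $\int_I|g|-|\nu(I)|\le2\int_I|g-h|$. We use $h=g_J$ where possible, and $h=\hat g$ on the at most $r$ pieces per cell where $g_J$ changes sign. As $\sum_jt_j\le\sqrt{3J/n}\log n$, we get
\begin{equation}\label{eq:disc}
\tilde\Delta(m)-\sum_I|\nu(I)|\le2\|g-g_J\|_1+\frac{C}{\log^2n}\sum_jt_j\le2\|g-g_J\|_1+\frac{C\sqrt{J/n}}{\log n},
\end{equation}
with norms taken over $(0,2]$. Call $I\subset E_j$ \emph{clear} if $|\hat\nu(I)|>t_j$. In that case set $\phi_I=\bar\phi_I=\sgn\hat\nu(I)$, which equals $\sgn\nu(I)$. The other pieces are \emph{faint}, and they satisfy $|\nu(I)|\le2t_j$.

\emph{Step 3: Faint pieces.} Smooth the sign function with the Fej\'er kernel:
\[
\sg_\Omega(\theta)=\frac2\pi\int_0^\Omega\Big(1-\frac\omega\Omega\Big)\frac{\sin\omega\theta}{\omega}\,d\omega=\frac2\pi\int_0^{\Omega\theta}\frac{1-\cos u}{u^2}\,du.
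\]
The second form shows that $|\sg_\Omega|\le1$ and $|\theta|-\theta\sg_\Omega(\theta)\le2/\Omega$. Put $\lambda=n'/2$ and $\Omega_j=(4r^2J)^{-1}\sqrt{\lambda\log J/b_j}$. For a faint $I\subset E_j$, define
\[
\Pi_I=\frac1{|I|}\int_I\Pi(z,\cdot)\,dz,\qquad\theta_I=\E[V\Pi_I(Z)]=\frac1{|I|}\int_Ig_J,\qquad\bar\phi_I=\sg_{\Omega_j}(\theta_I).
\]
The map $x\mapsto|x|-\bar\phi_Ix$ is $2$-Lipschitz, so $|\nu(I)|-\bar\phi_I\nu(I)\le2\int_I|g-g_J|+2|I|/\Omega_j$. Sum over the faint pieces, using $\sum_j\sqrt{b_j}\le\sqrt{3J}$ and $\log J\ge\log n/(2r+1)$. With \eqref{eq:disc}, this shows that $\bar T=\sum_I\bar\phi_I\nu(I)$ satisfies
\begin{equation}\label{eq:bias}
0\le\tilde\Delta(m)-\bar T\le4\|g-g_J\|_1+C\sqrt{J/(n\log n)}.
\end{equation}

We estimate $\bar\phi_I$ from the second part. Draw one $N\sim\mathrm{Poisson}(\lambda)$, common to all $(m,J)$, and use the first $N$ individuals. If $N>n'$, set $\underline\Delta_r=0$. This has probability at most $e^{-cn}$, so for the analysis we may treat the second part as infinite. With $\mathrm i=\sqrt{-1}$, let
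\[
e_I(\omega)=\prod_{l=1}^N\Big(1+\frac{\mathrm i\omega V_l\Pi_I(Z_l)}\lambda\Big),\qquad
\hat\phi_I=\frac2\pi\int_0^{\Omega_j}\Big(1-\frac\omega{\Omega_j}\Big)\frac{\operatorname{Im}e_I(\omega)}\omega\,d\omega.
\]
The Poisson generating function gives $\E e_I(\omega)=e^{\mathrm i\omega\theta_I}$.

Let $N_j$ count the $l\le N$ with $Z_l\in E_j$. It is Poisson with mean at most $\lambda b_j$. Put
\[
a_j=\frac{(\Omega_jr^2J)^2}{2\lambda^2}=\frac{\log J}{32\lambda b_j}\le\frac12.
\]
For $0\le\omega\le\Omega_j$, the product $e_I(\omega)$ has modulus at most $e^{a_jN_j}$. Its argument is at most $N_j\omega r^2J/\lambda\le N_j\omega/\Omega_j$ in absolute value. Hence $\hat\phi_I=0$ if $N_j=0$, and otherwise
\[
|\hat\phi_I|\le e^{a_jN_j}\int_0^1\min\{1,N_jx\}\frac{dx}x=e^{a_jN_j}(1+\log N_j)\le e^{N_j}.
\]
This justifies Fubini's theorem, and so $\E\hat\phi_I=\bar\phi_I$. Set $\phi_I=\hat\phi_I\one\{N_j\le8\lambda b_j\}$. Then
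\begin{equation}\label{eq:phi}
|\phi_I|\le2J^{1/4}\log n,\qquad|\E\phi_I-\bar\phi_I|\le e^{-8\lambda b_j}\,\E e^{2N_j}\le e^{-\lambda b_j}\le1/n.
\end{equation}

\emph{Step 4: Evaluation on the third part.} Let $\phi$ equal $\phi_I$ on each piece $I$, and let $T(m,J)$ be the third-part sample mean of $V\phi(Z)$. Let $X_j$ be the sum of $\phi_I\nu(I)$ over the faint pieces in $E_j$. By Poisson sampling, the $X_j$ are independent. By \eqref{eq:phi}, $|X_j|\le CJ^{1/4}t_j\log^3n$, while $\sum_jt_j^2\le3\log^2n/n$.

Apply Hoeffding's inequality to $\sum_jX_j$. Apply it again to $T(m,J)$, conditionally on the first two parts. By \eqref{eq:phi}, the bias of $\sum_jX_j$ is at most $\sum_I|\nu(I)|/n\le1/n$. Hence, with probability at least $1-4n^{-5}$,
\begin{equation}\label{eq:conc}
|T(m,J)-\bar T|\le\frac{CJ^{1/4}\log^5n}{\sqrt n}\le\frac{J^{1/3}}{\sqrt n}-\frac1n.
\end{equation}
There are at most $2n^3$ pairs $(m,J)$. The total probability of failure in all steps is thus $O(n^{-2})$, which is at most $2^{-r}\gamma/3$ for $n\ge n_r$.

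\emph{Step 5: Conclusion.} For $m\in[0,1]$ let $m^\circ$ be a nearest grid point, and define
\[
\underline\Delta_r(m)=\max_J\big\{T(m^\circ,J)-J^{1/3}/\sqrt n\big\}_+.
\]
By \eqref{eq:bias} and \eqref{eq:conc}, each term in braces is at most $\tilde\Delta(m^\circ)-1/n$. By \eqref{eq:jit}, this is at most $\Delta(m)$, which proves (a).

For (b), take $J=\lceil(n\log n)^{1/(2s+1)}\rceil$. This choice is admissible once $n$ exceeds a threshold depending on $s$, and smaller $n$ are covered by enlarging $C$. The function $g$ satisfies the hypothesis of (F3) with $2L$ in place of $L$, and the projection has $L^1$ operator norm at most $2r^2$. Hence $\|g-g_J\|_1\le CJ^{-s}$. Also $\|\tilde f-f\|_1\le Cn^{-\min\{s,1/2\}}$ by (F3). Combining (F4), \eqref{eq:jit}, \eqref{eq:bias} and \eqref{eq:conc},
\[
\Delta(m)-\underline\Delta_r(m)\le C\Big\{n^{-\min\{s,1/2\}}+J^{-s}+\sqrt{J/(n\log n)}\Big\}\le C\rho_n(s).\tag*{$\square$}
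\]

\medskip\noindent\textbf{Proof of Theorem \ref{thm:rootn}:}
(a) In arm $d$, represent the data by independent uniform variables $U_i$, with $S_i=\one\{U_i<\alpha_d\}$ and $Y_i=Q_d(U_i)$ when $S_i=1$. Under $Q_d$, disjoint intervals have disjoint intervals as preimages. Hence $\sup_m|\hat\Delta_K(m)-\Delta_K(m)|\le W_K$. Let $\mathcal E$ be the event that
\begin{enumerate}
\item[(i)] $|\hat\mu_d(I)-\mu_d(I)|\le\epsilon$ for all intervals $I$ and both arms;
\item[(ii)] $W_K\le c_K$ for all $K$; and
\item[(iii)] the conclusions of Lemma \ref{lem:ref} hold for all $r$ with $n_r\le n$.
\end{enumerate}
By (F1) and union bounds, each of these fails with probability at most $\gamma/3$. So $\Pb[\mathcal E]\ge1-\gamma$.

On $\mathcal E$ we have $\underline\Delta\le\Delta$, $|\hat\alpha_1-\alpha_1|\le\epsilon$, $|\hat p-p|\le2\epsilon$ and $|\hat w-w|\le2\epsilon$. Therefore $M\subseteq\hat M$ and $H\subseteq\hat H$, which proves (a).

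We record two further consequences of $\mathcal E$. In forming $\hat H$, each numerator rises by at most $2\epsilon$ and the denominator falls by at most $4\epsilon$. Each integrand thus rises by at most $6\epsilon/w$. If $\hat w\le2\epsilon$, this bound exceeds one. In either case,
\begin{equation}\label{eq:haus}
d_H(\hat\Theta,\Theta)\le\sup_{m\in\hat M}\dist(m,M)+6\epsilon/p\qquad\text{if }M\ne\emptyset.
\end{equation}
Also, every $m\in\hat M$ satisfies, for all $K$,
\begin{equation}\label{eq:oracle}
\Delta_K(m)-2c_K\le\underline\Delta(m)\le\alpha_1-p+6\epsilon.
\end{equation}
Now $W_K$ is at most twice the uniform deviation over unions of at most $2K$ intervals, a class of VC dimension $4K$. Changing one observation changes $W_K$ by at most $2/n$. By (F2) and the bounded differences inequality, $c_K\le C_\gamma\sqrt{K/n}$.

(b) We first show that, for almost every $m\in[0,1]$,
\begin{equation}\label{eq:finite}
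\Delta_K(m)=\Delta(m)\quad\text{for some finite }K.
\end{equation}
Let $e(x,y)=\one\{f(y)>f(x)\}$. Because $f$ is piecewise monotone, $e$ has uniformly bounded variation in each variable when the other is held fixed. Put $\chi_m(z)=e(m-z,m+z)$, which vanishes for $|z|>1$. For $0<t\le1$, change variables and then shift one coordinate at a time to get
\[
\int_0^1\!\!\int_\R|\chi_m(z+t)-\chi_m(z)|\,dz\,dm\le\iint_{[-2,3]^2}|e(x-t,y+t)-e(x,y)|\,dx\,dy\le Ct.
\]
By Fatou's lemma, $\liminf_jj\|\nabla_{1/j}\chi_m\|_1<\infty$ for almost every $m$. For such $m$, the distributional derivative of $\chi_m$ is a finite measure. Hence $\chi_m$ agrees almost everywhere with the indicator of a finite union of intervals. So $(0,\infty)$ splits into finitely many intervals on each of which $\nu_m$ has one sign, and \eqref{eq:finite} follows.

By (F4), $\Delta$ and all the $\Delta_K$ are Lipschitz. Let $\mathcal Z$ consist of the $m\in[0,1]$ at which \eqref{eq:finite} fails, or one of these functions is not differentiable, or $\Delta'(m)=0$. Then $A'=0$ almost everywhere on $\mathcal Z$. Since $A$ is Lipschitz, $\mathcal N_f=A(\mathcal Z)$ has measure at most $\int_{\mathcal Z}|A'|=0$.

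Let $p\notin\mathcal N_f$. At each point of the compact set $\{A=p\}$, the derivative of $A$ exists and is nonzero. This set is therefore finite. Let $m_0$ be one of its points. For large $K$, the nonnegative function $\Delta-\Delta_K$ vanishes at $m_0$, so $\Delta_K'(m_0)=\Delta'(m_0)\ne0$. Near $m_0$, the points outside $M$ are those with $\Delta'(m_0)(m-m_0)>0$, and they satisfy
\[
\Delta_K(m)\ge\alpha_1-p+\tfrac12|\Delta'(m_0)|\,|m-m_0|.
\]
This remains true in the same neighbourhood if $K$ is increased.

Remove these open neighbourhoods from $[0,1]\setminus M$. What remains is compact, and $\Delta>\alpha_1-p$ on it. By Dini's theorem, $\Delta_K\to\Delta$ uniformly on $[0,1]$. So there are a fixed $K$ and a $\kappa>0$ with
\[
\Delta_K(m)\ge\alpha_1-p+\kappa\dist(m,M)\qquad\text{for all }m\in[0,1]\setminus M.
\]
By \eqref{eq:oracle}, $\dist(m,M)\le(2c_K+6\epsilon)/\kappa$ for all $m\in\hat M$, and \eqref{eq:haus} gives the claim. The argument is unchanged if $\underline\Delta=\underline\Delta_0$.\hfill$\square$

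\medskip\noindent\textbf{Proof of Theorem \ref{thm:minimax}:}
(a) Take $r=\lfloor s\rfloor+1$ and $n\ge n_r$. On $\mathcal E$, condition \eqref{eq:slope}, Lemma \ref{lem:ref}(b) and \eqref{eq:oracle} give, for $m\in\hat M\setminus M$,
\[
\kappa\dist(m,M)\le\Delta(m)-(\alpha_1-p)\le C\rho_n(s)+6\epsilon.
\]
Now use \eqref{eq:haus}. For $n<n_r$, enlarge $C$, noting that $d_H(\hat\Theta,\Theta)\le2$ on $\mathcal E$.

(b) \emph{Step 1: Two priors.} Let $k=\lceil2\log n\rceil$. Let $\mathcal J$ be the Jackson kernel, the probability density on $[-\pi,\pi]$ proportional to $\{\sin(k\theta/2)/\sin(\theta/2)\}^4$. It is a multiple of the squared Fej\'er kernel. So it is a trigonometric polynomial of degree $2k-2$, with nonnegative coefficients $\hat{\mathcal J}(j)=\int\mathcal J(\theta)\cos j\theta\,d\theta$. Its normalising integral is of order $k^3$, which gives $\mathcal J(0)\ge ck$ and $\int|\theta|\mathcal J\le C/k$.

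Under prior $\pm$, let $\xi=\sin\theta$, where $\theta$ has density $\mathcal J(\theta)(1\pm\cos4k\theta)$. For $l\le k$, the trigonometric polynomial $\mathcal J(\theta)\sin^l\theta$ has degree less than $4k$. Hence the two priors have the same first $k$ moments. Also $\E_\pm|\xi|\le C/k$. Using $|\sin\theta|=\frac2\pi-\frac4\pi\sum_{l\ge1}\frac{\cos2l\theta}{4l^2-1}$, we find
\begin{equation}\label{eq:gap}
\E_-|\xi|-\E_+|\xi|=\frac4\pi\sum_{l\ge1}\frac{\hat{\mathcal J}(4k-2l)}{4l^2-1}\ge\frac1{9\pi k^2}\sum_{j\text{ even}}\hat{\mathcal J}(j)=\frac{\mathcal J(0)+\mathcal J(\pi)}{9k^2}\ge\frac ck.
\end{equation}

\emph{Step 2: The distributions.} Let $f_0$ be a $C^\infty$ function that vanishes outside $[0,1]$, is symmetric about $1/2$, is nondecreasing on $[0,1/2]$, and equals $b>0$ on $[0.1,0.9]$. Scale it so that $b\le\vartheta_L/2$ and $f_0\in\mathcal F(s,L/2)$. Its function $A_0$ is symmetric about $1/2$ and equals $2\int_0^mf_0$ for $m\le1/2$. Fix $\mu_0$ to be uniform on $[0,1]$ with mass $\alpha_0=A_0(3/8)/\vartheta_L$. Then $\alpha_0+\alpha_1\le1$, and so $p=A_0(3/8)\ge b/2$.

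Put $J=\lceil(n\log n)^{1/(2s+1)}\rceil$ and $\delta=c_0kJ^{-s}$, where $c_0$ is a small constant. Note that $\delta\to0$. Split $[0.45,0.55]$ into $J$ equal cells, and let $u_j$ be the increasing affine map from cell $j$ onto $[0,1]$. Take a nonzero $\psi\in C^\infty(\R)$ supported in $(0,1)$, with $\int\psi=0$ and $|\psi|\le1$. Define
\[
f_\xi=f_0+h_\xi,\qquad h_\xi(y)=b\delta\sum_{j=1}^J\xi_j\psi(u_j(y)),
\]
with $\xi_1,\dots,\xi_J$ drawn independently from one of the two priors. Write $\bar\xi=J^{-1}\sum_j|\xi_j|$ and $d_\xi=\|h_\xi\|_1=b\delta\bar\xi\|\psi\|_1/10$. The variance of $\bar\xi$ is at most $1/J=o(k^{-2})$, so
\begin{equation}\label{eq:lln}
\bar\xi=\E_\pm|\xi|+o_p(1/k).
\end{equation}
In particular, $\bar\xi\le C/k$ with probability tending to one. On that event,
\[
\|\nabla_t^\ell h_\xi\|_1\le\min\big\{2^\ell\|h_\xi\|_1,\ t^\ell\|h_\xi^{(\ell)}\|_1\big\}\le C\delta\bar\xi\,(Jt)^s\le Cc_0t^s.
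\]
Hence $f_\xi\in\mathcal F(s,L)$ if $c_0$ is small.

Let $A_\xi$ be the function $A$ for $f_\xi$. By (F4), $|A_\xi-A_0|\le d_\xi$ everywhere. For $m\in[0.35,0.4]$, the perturbed interval reflects into $[0.15,0.35]$, where $f_\xi=b$. The perturbation then adds exactly $d_\xi$ to $\Delta(m)$, so
\[
A_\xi(m)=p+2b(m-3/8)-d_\xi.
\]
In the same way, $A_\xi(m)=p+2b(5/8-m)-d_\xi$ on $[0.6,0.65]$. Moreover, $A_0\ge p+b/20$ on $[0.4,0.6]$, and $A_0\le p-b/20$ outside $[0.35,0.65]$. For large $n$ we have $d_\xi\le b/40$, and then
\begin{equation}\label{eq:Mxi}
M=\Big[\frac38+\frac{d_\xi}{2b},\ \frac58-\frac{d_\xi}{2b}\Big]
\end{equation}
and \eqref{eq:slope} holds for every $\kappa\le b/40$. Both priors therefore give $\mathcal P(s,L,\kappa)$ probability tending to one.

\emph{Step 3: The two mixtures are indistinguishable.} Each cell has $\mu_1$-mass $\beta=b/(10J)$, whatever $\xi$ is. So the control sample, the cell labels of the treated observations, and the treated observations outside the cells have a joint law that does not depend on $\xi$. Given these, the cells are independent under either mixture. The $N$ observations in a given cell, rescaled to $[0,1]$, have joint density
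\[
\E_\pm\prod_{i=1}^N\{1+\delta\xi\psi(u_i)\}=\sum_{l=0}^N\delta^l\,\E_\pm[\xi^l]\,\sigma_l,
\]
where $\sigma_l$ is the $l$th elementary symmetric polynomial in $\psi(u_1),\dots,\psi(u_N)$. The $\sigma_l$ are orthogonal in $L^2([0,1]^N)$, and $\|\sigma_l\|_2^2\le\binom Nl$. The moments agree up to order $k$, so the total variation distance between the two densities is at most $\{\sum_{l>k}\binom Nl\delta^{2l}\}^{1/2}$.

Now $N$ is binomial, so $\E\binom Nl\le(n\beta)^l/l!$. Since $J^{2s+1}\ge n\log n$, we have $n\beta\delta^2\le e^{-3}k$ for small $c_0$. By Jensen's inequality, the total variation distance between the two mixtures is at most
\[
J\Big\{\sum_{l>k}\frac{(e^{-3}k)^l}{l!}\Big\}^{1/2}\le J\Big\{\sum_{l>k}e^{-2l}\Big\}^{1/2}\le Je^{-k}\to0.
\]

\emph{Step 4: Conclusion.} The interval $H$ does not depend on $\xi$, and $\delta/k=c_0J^{-s}$ is of order $\rho_n(s)$. By \eqref{eq:gap}, \eqref{eq:lln} and \eqref{eq:Mxi}, there are numbers $t_n$ and a $c>0$ such that, with probability tending to one,
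\[
\min\Theta<t_n-c\rho_n(s)\ \text{ and }\ t_n\in\Theta\quad\text{under prior }+,
\]
\[
\min\Theta>t_n+c\rho_n(s)\quad\text{under prior }-.
\]
For any estimator $\hat t$, Step 3 shows that the probability of $\hat t\ge t_n$ under mixture $+$ and that of $\hat t<t_n$ under mixture $-$ sum to at least $1-o(1)$. This proves the first claim. A set $\mathcal C_n$ as in the theorem contains $t_n$ with probability at least $1-\gamma-o(1)$ under mixture $+$, and hence also under mixture $-$. This proves the second.\hfill$\square$

\end{document}
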